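\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Approximate harmonic maps from degenerating cylinders]{A short neck analysis for approximate harmonic maps from degenerating tori and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu and Zhu recently studied maps with bounded energy and small tension field from degenerating flat tori, and from degenerating flat cylinders with free boundary on a submanifold $K$. We give a short proof of their energy identities and of their formula for the length of the necks. All the degenerations are treated at once, by one linear inequality on the cylinder. Their remaining assertion, that the necks converge to geodesics, is false under the hypothesis they state. We give a counterexample and prove the assertion under a corrected, sharp hypothesis. Their geodesic-like curves turn out to be the geodesics of $K$.
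\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a closed Riemannian manifold, isometrically embedded in $\R^d$ with second fundamental form $A$, and let $K\subset N$ be a closed submanifold. A map $u\in W^{2,2}(M,N)$ on a compact surface $(M,g)$ has energy and tension field
\[
E(u)=\frac12\int_M|\nabla u|^2\,dvol_g,\qquad \tau(u)=\Delta_gu+A(u)(\nabla u,\nabla u).
\]
It has \emph{free boundary on $K$} if, along $\partial M$, its values lie in $K$ and its normal derivative is orthogonal to $K$. By a \emph{bubble} we mean a nonconstant harmonic sphere, or a nonconstant harmonic disk with free boundary on $K$.

On a fixed surface, maps with bounded energy and $L^2$-bounded tension split into a limit map and bubbles, with no loss of energy and no necks \cite{SU,DT,QT,JLZ}. Both properties can fail when the surface degenerates. For harmonic maps the necks then converge to geodesics \cite{CT,CLW}, and a Pohozaev type constant determines their energy and length \cite{Zhu,CLW}; the energy identity with free boundary is in \cite{LSZ}. Approximate harmonic maps from degenerating tori arise in the flow of Ding--Li--Liu \cite{DLL}. Huxol--Rupflin--Topping \cite{HRT} proved the energy identity when the Hopf differential tends to zero, and Rupflin \cite{R} found the decay rate of the tension that forces geodesic necks. The subject of this note is the main result of Li--Liu--Zhu \cite[Theorem 1.2]{LLZ} and its free boundary version \cite[Theorem 1.7]{LLZ}.

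We first fix notation. Let $(T^2,g_n)$ be flat tori of area one whose shortest closed geodesics have lengths $\rho_n\to0$. Cutting along such a geodesic gives the cylinder $[-\frac1{2\rho_n},\frac1{2\rho_n}]\times(\R/\rho_n\Z)$, with metric $ds^2+d\vartheta^2$. For maps $u_n$ into $N$ we write $\tau_n=\tau(u_n)$ and
\begin{equation}\label{eq:alpha}
\begin{gathered}
\phi(u_n)=|\partial_su_n|^2-|\partial_\vartheta u_n|^2-2i\,\partial_su_n\cdot\partial_\vartheta u_n,\\
\alpha_n=\frac{\rho_n}{2\pi}\int_{\{s=0\}}\big(|\partial_su_n|^2-|\partial_\vartheta u_n|^2\big)\,d\vartheta .
\end{gathered}
\end{equation}
Thus $\alpha_n$ is the Pohozaev type constant of \cite{LLZ}, whose defining expression we have evaluated at $s=0$. Let $c_n(s)$ be the mean value of $u_n(s,\cdot)$. The \emph{necks} are the intervals of the $s$-axis that remain once the bubble regions are removed; Lemma \ref{lem:dec} makes this precise.

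\begin{thm}\label{thm:torus}
Let $u_n:(T^2,g_n)\to N$ satisfy $E(u_n)\le\Lambda$ and $\rho_n\|\tau_n\|_{L^2}\to0$. After passing to a subsequence, there are bubbles $w_1,\dots,w_m$ and necks $J_n^1,\dots,J_n^k$ such that $u_n-c_n\to0$ uniformly over the necks, and the following hold.
\begin{itemize}
\item[(1)] If $\|\tau_n\cdot\partial_su_n\|_{L^1}=o(\rho_n)$, then
\[
\lim_{n\to\infty}E(u_n)=\sum_{i=1}^mE(w_i)+\lim_{n\to\infty}\frac{\pi\alpha_n}{\rho_n^2}.
\]
\item[(2)] If $\|\phi(u_n)\|_{L^1}\to0$, then $\lim_{n\to\infty}E(u_n)=\sum_{i=1}^mE(w_i)$.
\item[(3)] If $\|\tau_n\|_{L^1}\to0$ and $\|\tau_n\cdot\partial_su_n\|_{L^1}=o(\rho_n^3)$, then the length of $c_n|_{J_n^j}$ tends to a limit $\ell_j\in[0,\infty]$, and
\[
\sum_{j=1}^k\ell_j=\lim_{n\to\infty}\frac{\sqrt{2\pi|\alpha_n|}}{\rho_n^2}.
\]
\item[(4)] Assume the hypotheses of \emph{(3)}, and also that
\begin{equation}\label{eq:sharp}
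\|\tau_n\|_{L^1}=o(\rho_n^2)\qquad\text{or}\qquad\rho_n\|\tau_n\|_{L^2}=o(|\alpha_n|^{3/4}).
\end{equation}
If $\ell_j<\infty$, then $c_n|_{J_n^j}$, affinely reparametrized over $[0,1]$, converges uniformly to a geodesic of $N$ of length $\ell_j$. If $\ell_j=\infty$, then affine reparametrizations starting at either end of the neck converge locally uniformly to geodesics of infinite length.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:false}
Parts (1) and (2) have the same hypotheses as in \cite{LLZ}. There, the conclusions of both (3) and (4) are asserted under the condition
\begin{equation}\label{eq:LLZ}
\|\tau_n\|_{L^2}=o(\rho_n),\qquad\|\tau_n\cdot\partial_su_n\|_{L^1}=o(\rho_n^3).
\end{equation}
Since the area is one, \eqref{eq:LLZ} implies the hypotheses of (3). But \emph{the conclusion of (4) is false under \eqref{eq:LLZ} alone}, so that part of \cite[Theorems 1.2 and 1.7]{LLZ} cannot be proved as printed. Section \ref{sec:example} gives a counterexample, which also shows that $o$ cannot be replaced by $O$ in either condition of \eqref{eq:sharp}. The second condition is the one that the argument of \cite{LLZ} needs once an exponent is corrected.

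Part (4) applies to harmonic maps, and to sequences satisfying \eqref{eq:LLZ} whose necks keep positive energy. It also applies when $\|\tau_n\|_{L^2}=o(\rho_n^2)$ and $E(u_n)\le C\rho_n^2$, which are the bounds used in \cite{LLZ} for flows without bubbles. On tori, Rupflin \cite[Theorem 1.4]{R} obtains geodesic necks when $\|\tau_n\|_{L^2}=o(\rho_n^2)$, with no condition on $\tau_n\cdot\partial_su_n$. Neither her theorem nor (4) contains the other.
\end{rem}

Next let $(M,g_n)$ be flat cylinders of area one with geodesic boundary. They can degenerate in two ways, with $\rho_n\to0$ in each.

\medskip\noindent\textbf{Type I:} $(M,g_n)=[-\frac1{2\rho_n},\frac1{2\rho_n}]\times(\R/\rho_n\Z)$.

\medskip\noindent\textbf{Type II:} $(M,g_n)=(\R/\rho_n^{-1}\Z)\times[0,\rho_n]$.

\medskip\noindent
In both cases $s$ is the first coordinate, and $\phi(u_n)$ and $\alpha_n$ are given by \eqref{eq:alpha}. In type II we let $c_n(s)$ be the mean value of the nearest point projection of $u_n(s,\cdot)$ to $K$.

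\begin{thm}\label{thm:free}
Let $u_n:(M,g_n)\to N$ have free boundary on $K$ and satisfy $E(u_n)\le\Lambda$ and $\rho_n\|\tau_n\|_{L^2}\to0$. Then all the conclusions of Theorem \ref{thm:torus} hold, with the same constants. The curves in \emph{(4)} are geodesics of $N$ in type I and geodesics of $K$ in type II.
\end{thm}

\begin{rem}
In \cite{LLZ} the type II limits are called \emph{geodesic-like}. They are the curves in $K$ with $\nabla_{\gamma'}\gamma'=\frac12D^2\sigma(\gamma',\gamma')$, where $\nabla$ is the connection of $N$ and $D^2\sigma$ is the Hessian of the geodesic reflection $\sigma$ of $N$ in $K$. Differentiating $\sigma\circ\gamma=\gamma$ twice gives
\[
D^2\sigma(\gamma',\gamma')=\nabla_{\gamma'}\gamma'-D\sigma(\nabla_{\gamma'}\gamma')=2(\nabla_{\gamma'}\gamma')^\perp .
\]
So the equation says that $\nabla_{\gamma'}\gamma'$ is normal to $K$, and the geodesic-like curves are exactly the geodesics of $K$. Geodesics of $K$ also appear as the boundary necks of $\alpha$-harmonic maps \cite{alpha}.
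\end{rem}

\begin{rem}\label{rem:const}
The numerical factors printed in \cite{LLZ} vary from case to case: $2\pi$ or $\pi$ for the energy, and $\sqrt{2\pi^3}$, $\sqrt{2\pi}$ or $\sqrt\pi$ for the length. With $E$ and $\alpha_n$ as defined there and here, the factors are always $\pi$ and $\sqrt{2\pi}$. Section \ref{sec:example} checks this on closed geodesics.
\end{rem}

Earlier proofs control the deviation of a map from its mean by exponential decay estimates \cite{LLZ,R} or by three-circle inequalities \cite{LQ}. They then parametrize the mean curve by arc length, which requires a pointwise lower bound for its speed. We need none of these steps. Lemma \ref{lem:linear} bounds the $L^2$ norm of the oscillating part of the gradient on each circle by the $L^1$ norms of the Laplacian on circles, through an integrable kernel. The $L^1$ norm of the nonlinear term on a circle is at most a constant times the energy on that circle, so the estimate closes at once. Its $L^2$ form gives the energy identities, and its $L^1$ form gives the length and the geodesic equation. The free boundary is removed by a reflection in $\R^d$, after which we only use a bound for the Laplacian.

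Several ingredients are borrowed. The Pohozaev constant and the mean curves come from \cite{Zhu,CT,CLW}. Fourier expansion on necks goes back to \cite{SU,QT}, and the first order equations for the modes that we use also appear in \cite{LQ}. Our reflection is an extrinsic variant of the one in \cite{GJ,Sch}. The cylinder coordinate is also kept in place of arc length in \cite[Section 6]{Green}. Like \cite{LLZ}, we quote the blow-up theory on a fixed domain. It serves only to locate the bubbles, and no result of \cite{LLZ} or on degenerating domains is used.

Section \ref{sec:energy} contains the linear inequality and the computation of the neck energy. Section \ref{sec:neck} treats the length and the shape of the necks and ends with the proof of Theorems \ref{thm:torus} and \ref{thm:free}. Section \ref{sec:example} contains the counterexample.

\section{Energy estimates on cylinders and strips}\label{sec:energy}

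We treat two cases together:
\[
(\Sigma,Z)=(S^1,N)\qquad\text{or}\qquad(\Sigma,Z)=([0,\pi],K),
\]
where $S^1=\R/2\pi\Z$. Let $J$ be a compact interval and give $J\times\Sigma$ the metric $dt^2+d\theta^2$. We consider maps $v\in W^{2,2}(J\times\Sigma,N)$, with tension field $\tau$, such that
\begin{equation}\label{eq:fb}
v\in K\quad\text{and}\quad v_\theta\perp T_vK\qquad\text{on }J\times\partial\Sigma .
\end{equation}
This condition is empty when $\Sigma=S^1$. Fix a smooth compactly supported map $\Pi:\R^d\to\R^d$ that agrees near $Z$ with the nearest point projection to $Z$. For $y\in Z$, the map $D\Pi(y)$ is the orthogonal projection onto $T_yZ$. Writing $\|\cdot\|$ for the norm of $L^2(\Sigma)$ at a fixed $t$, we set
\[
c(t)=\frac1{|\Sigma|}\int_\Sigma\Pi(v)\,d\theta,\quad h(t)=\|\nabla v\|,\quad P(t)=\|v_t\|^2-\|v_\theta\|^2,\quad f(t)=\int_\Sigma|\tau|\,d\theta .
\]
In the lemmas, $C$ depends only on $N$, $K$ and $\Pi$. We begin with the Pohozaev identity.

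\begin{lem}\label{lem:poh}
We have $P'=2\int_\Sigma\tau\cdot v_t\,d\theta$.
\end{lem}

\begin{proof}
Since $A$ is normal to $N$,
\[
2\tau\cdot v_t=2\Delta v\cdot v_t=\partial_t(|v_t|^2-|v_\theta|^2)+2\partial_\theta(v_t\cdot v_\theta).
\]
Integrate over $\Sigma$. On $\partial\Sigma$ the vector $v_t$ is tangent to $K$, so $v_t\cdot v_\theta=0$ there.
\end{proof}

The goal of this section is the following statement.

\begin{thm}\label{thm:energy}
Let $v_n:J_n\times\Sigma\to N$ satisfy \eqref{eq:fb}, $E(v_n)\le\Lambda$, $\|\tau(v_n)\|_{L^2}\to0$ and $\delta_n:=\sup_{J_n}h_n\to0$. Then $\sup|v_n-c_n|\to0$ and
\[
E(v_n)=\frac12\int_{J_n}P_n\,dt+o(1).
\]
\end{thm}

Its proof, like everything that follows, rests on a linear inequality.

\begin{lem}\label{lem:linear}
Let $V\in W^{2,2}([a,b]\times S^1,\R^d)$, let $\bar V(t)$ be the mean value of $V(t,\cdot)$, and put
\[
r(t)=\|\nabla(V-\bar V)(t,\cdot)\|_{L^2(S^1)},\qquad G(t)=\|\Delta V(t,\cdot)\|_{L^1(S^1)} .
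\]
Then, for $q=1,2$ and with an absolute constant $C$,
\[
\|r\|_{L^q(a,b)}\le C\big(\|G\|_{L^q(a,b)}+r(a)+r(b)\big).
\]
\end{lem}

\begin{proof}
Let $V_k(t)$ be the Fourier coefficients of $V(t,\cdot)$, and put $p_k^\pm=V_k'\pm|k|V_k$ for $k\ne0$. Parseval's identity gives $r^2=\pi\sum_{k\neq0}(|p_k^+|^2+|p_k^-|^2)$. Moreover
\[
(p_k^\pm)'\mp|k|p_k^\pm=V_k''-k^2V_k=(\Delta V)_k,\qquad|(\Delta V)_k|\le G .
\]
Integrating the equation for $p_k^-$ from $a$ and the one for $p_k^+$ from $b$, we get
\[
|p_k^-(t)|+|p_k^+(t)|\le e^{a-t}|p_k^-(a)|+e^{t-b}|p_k^+(b)|+\int_a^be^{-|k||t-t'|}G(t')\,dt' .
\]
Take the $\ell^2$ norm in $k$. Since $\sum_{k\ne0}e^{-2|k||t|}=2/(e^{2|t|}-1)$, Minkowski's inequality yields
\[
r(t)\le C\Big(e^{a-t}r(a)+e^{t-b}r(b)+\int_a^b\frac{G(t')\,dt'}{\sqrt{e^{2|t-t'|}-1}}\Big).
\]
The kernel $(e^{2|t|}-1)^{-1/2}$ is integrable on $\R$, so Young's convolution inequality finishes the proof.
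\end{proof}

We apply this to $V=v$ if $\Sigma=S^1$. If $\Sigma=[0,\pi]$, we extend $v$ to $J\times S^1$ by
\[
V(t,\theta)=v(t,\theta),\qquad V(t,-\theta)=2\Pi(v(t,\theta))-v(t,\theta)\qquad(0\le\theta\le\pi).
\]
From now on, $r$ is the function that Lemma \ref{lem:linear} associates with this $V$.

\begin{lem}\label{lem:key}
We have $V\in W^{2,2}(J\times S^1)$, $\bar V=c$, and
\begin{equation}\label{eq:basic}
\|v_t-c'\|^2+\|v_\theta\|^2\le r^2,\qquad\sup_\theta|v-c|\le Cr,\qquad r+|c'|\le Ch .
\end{equation}
For $q=1,2$ and every $[a,b]\subset J$,
\begin{equation}\label{eq:key}
\|r\|_{L^q(a,b)}\le C\big(\|h^2+f\|_{L^q(a,b)}+r(a)+r(b)\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose $\Sigma=[0,\pi]$. By \eqref{eq:fb}, on $J\times\partial\Sigma$ we have
\begin{equation}\label{eq:neumann}
\partial_\theta(\Pi(v))=D\Pi(v)v_\theta=0,\qquad v-\Pi(v)=0 .
\end{equation}
Hence the even extension of $\Pi(v)$ and the odd extension of $v-\Pi(v)$ belong to $W^{2,2}(J\times S^1)$. Their sum is $V$, and the odd one has mean zero. So $V\in W^{2,2}$ and $\bar V=c$; for $\Sigma=S^1$ these facts are trivial.

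In both cases the chain rule gives $\|\nabla V\|_{L^2(S^1)}\le Ch$ and $G\le C(h^2+f)$, because $|\Delta v|\le C|\nabla v|^2+|\tau|$. The first bound, the definition of $r$ and the Poincar\'e inequality on $S^1$ give \eqref{eq:basic}. The second bound and Lemma \ref{lem:linear} give \eqref{eq:key}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:energy}}]
By \eqref{eq:basic}, $|v_n-c_n|\le C\delta_n$. Since $h_n^2=P_n+2\|\partial_\theta v_n\|^2$, the inequality \eqref{eq:key} with $q=2$ gives
\[
0\le E(v_n)-\frac12\int_{J_n}P_n\,dt\le\int_{J_n}r_n^2\,dt\le C\big(\delta_n^2\Lambda+\|\tau(v_n)\|_{L^2}^2+\delta_n^2\big)\to0.\qedhere
\]
\end{proof}

\section{Neck analysis: length and convergence to geodesics}\label{sec:neck}

We keep the notation of Section \ref{sec:energy}. When $P$ is almost constant, the mean curve behaves as follows.

\begin{thm}\label{thm:neck}
Let $J_n=[a_n,a_n+l_n]$ with $l_n\ge1$, and let $v_n:J_n\times\Sigma\to N$ satisfy \eqref{eq:fb}. Suppose that $|P_n-\beta_n|\le\eps_n$ on $J_n$ for some constants $\beta_n$ and $\eps_n$, and that
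\[
\delta_n:=\sup_{J_n}h_n\to0,\qquad\eps_nl_n^2\to0,\qquad\|\tau(v_n)\|_{L^1}\to0 .
\]
Put $\nu_n=(|\beta_n|/|\Sigma|)^{1/2}$.
\begin{itemize}
\item[(1)] We have $\nu_n\to0$ and $\int_{J_n}\big||c_n'|-\nu_n\big|\,dt=o(1+\nu_nl_n)$.
\item[(2)] If also $\nu_nl_n\to\ell<\infty$ and $l_n\|\tau(v_n)\|_{L^1}\to0$, then a subsequence of $\gamma_n(x)=c_n(a_n+l_nx)$ converges uniformly on $[0,1]$ to a geodesic of $Z$ with constant speed $\ell$.
\end{itemize}
\end{thm}

We need one lemma.

\begin{lem}\label{lem:mean}
There is $\delta_0\in(0,1]$, depending only on $N$, $K$ and $\Pi$, with the following property. Suppose that $h\le\delta\le\delta_0$ and $|P-\beta|\le\eps$ on $J$, and put $\nu=(|\beta|/|\Sigma|)^{1/2}$. Then
\begin{gather}
\big||c'|-\nu\big|\le C(r+\sqrt\eps),\label{eq:speed}\\
\int_a^br\,dt\le C\big((\nu^2+\eps)(b-a)+\|\tau\|_{L^1}+r(a)+r(b)\big)\quad\text{for }[a,b]\subset J,\label{eq:L1}\\
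|c''-D^2\Pi(c)(c',c')|\le C(\delta r+f)\quad\text{almost everywhere}.\label{eq:ode}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:basic} we have $\big|\|v_t\|^2-\beta\big|\le r^2+\eps$, so $\|v_t\|$ is within $r+\sqrt\eps$ of $|\beta|^{1/2}$. It is also within $r$ of $|\Sigma|^{1/2}|c'|$. This proves \eqref{eq:speed}.

Next, $h^2=P+2\|v_\theta\|^2\le|\beta|+\eps+C\delta r$. Insert this in \eqref{eq:key} with $q=1$. If $\delta_0$ is small, the term $C\delta\int r$ is absorbed by the left side, and \eqref{eq:L1} follows.

Finally, $|\Sigma|c''=\int_\Sigma\Delta(\Pi(v))\,d\theta$, by periodicity or by \eqref{eq:neumann}, and
\[
\Delta(\Pi(v))=D\Pi(v)\tau-D\Pi(v)A(v)(\nabla v,\nabla v)+D^2\Pi(v)(v_\theta,v_\theta)+D^2\Pi(v)(v_t,v_t).
\]
We integrate the four terms over $\Sigma$, using \eqref{eq:basic}. The first contributes at most $Cf$. For the second, note that $D\Pi(y)A(y)=0$ when $y\in Z$, because $A(y)$ is normal to $T_yN\supset T_yZ$. As $v(t,0)\in Z$ and $|v-v(t,0)|\le Cr$, this term contributes at most $Crh^2$. The third contributes at most $Cr^2$. The fourth differs from $D^2\Pi(c)(c',c')$ by at most
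\[
C|v-c||v_t|^2+C|v_t-c'|(|v_t|+|c'|),
\]
whose integral is at most $C(rh^2+rh)$. Since $r\le Ch\le C\delta$, we obtain \eqref{eq:ode}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:neck}}]
We omit the index $n$, except on $\gamma_n$. We have $|\beta|\le\delta^2+\eps\to0$, so $\nu\to0$. By \eqref{eq:L1},
\begin{equation}\label{eq:rsmall}
\int_Jr\,dt\le C\big(\nu^2l+\eps l+\|\tau\|_{L^1}+\delta\big)=o(1+\nu l).
\end{equation}
Integrating \eqref{eq:speed} and using $l\sqrt\eps\to0$ gives (1).

Under the hypotheses of (2), part (1) says that $|\gamma_n'|\to\ell$ in $L^1(0,1)$. So the curves $\gamma_n$ are equicontinuous, and a subsequence converges uniformly to a curve $\gamma$. It lies in $Z$, because $v(t,0)\in Z$ and $|v-c|\le C\delta$.

Fix $\eta\in(0,\frac12)$. By \eqref{eq:rsmall}, $\int_Jr\,dt\to0$. Hence, for large $n$, each of the two end segments of $J$ of length $\eta l$ contains a point where $r\le1/l$. Call these points $a'<b'$. Applying \eqref{eq:L1} again, now on $[a',b']$, we get
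\[
l\int_{a'}^{b'}r\,dt\le C\big(\nu^2l^2+\eps l^2+l\|\tau\|_{L^1}+2\big)=O(1).
\]
Therefore \eqref{eq:ode} and \eqref{eq:speed} give
\begin{align*}
\int_\eta^{1-\eta}\big|\gamma_n''-D^2\Pi(\gamma_n)(\gamma_n',\gamma_n')\big|\,dx&\le C\delta\,l\int_{a'}^{b'}r\,dt+Cl\|\tau\|_{L^1}\to0,\\
\int_\eta^{1-\eta}|\gamma_n'|^2\,dx&\le Cl\int_{a'}^{b'}(\nu^2+\eps+\delta r)\,dt=O(1).
\end{align*}
So $\gamma_n'$ is bounded in $W^{1,1}(\eta,1-\eta)$, which embeds compactly in $L^2$. Thus $\gamma_n'\to\gamma'$ in $L^2(\eta,1-\eta)$. Since $\eta$ is arbitrary,
\[
|\gamma'|=\ell,\qquad\gamma''=D^2\Pi(\gamma)(\gamma',\gamma')\qquad\text{on }(0,1),
\]
first weakly and hence classically. Differentiating $\gamma=\Pi(\gamma)$ twice and using this equation gives $D\Pi(\gamma)\gamma''=0$. That is, $\gamma''$ is normal to $Z$, and $\gamma$ is a geodesic of $Z$.
\end{proof}

It remains to locate the necks. We recall three standard facts about fixed domains. The interior statements are due to \cite{SU,DT,QT}; see also \cite[Theorem 1.5]{HRT}. The boundary statements are proved in \cite[Sections 3--5]{JLZ}, and we use Theorem 1.1 of that paper in its local form.

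\begin{itemize}
\item[(A)] Let $D$ be the unit disk, or the unit half disk with free boundary on its flat side. If $\|\nabla v\|_{L^2(D)}+\|\tau(v)\|_{L^2(D)}$ is small enough, then $\|\nabla v\|_{W^{1,2}(\frac12D)}$ is at most a constant times this sum.
\item[(B)] A harmonic map of finite energy extends smoothly across an isolated singularity, in the interior or on the free boundary. Every bubble has energy at least $\eps_0=\eps_0(N,K)>0$.
\item[(C)] Let $X$ be $\R\times S^1$, $[0,\infty)\times S^1$ or $\R\times[0,\pi]$, and put $X_R=X\cap\{|t|\le R\}$. Let $v_n$ be maps on sets exhausting $X$, with free boundary along $\partial X$, bounded energy and $\|\tau(v_n)\|_{L^2}\to0$. Along a subsequence there are a harmonic map $v_\infty:X\to N$ with free boundary and finitely many bubbles $w$ such that, for all large $R$,
\[
E(v_n;X_R)\to E(v_\infty;X_R)+\sum_w E(w),
\]
and $v_n(X_R)$ converges in Hausdorff distance to the union of $v_\infty(X_R)$ and the images of the bubbles.
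\end{itemize}
Each $X$ in (C) is conformally a punctured sphere or disk. So by (B), $v_\infty$ is constant or is itself a bubble, and in the latter case we count it among the bubbles.

Now let $u_n$ be as in Theorem \ref{thm:torus} or \ref{thm:free}. Take $\Sigma=[0,\pi]$ in type II and $\Sigma=S^1$ otherwise, and rescale:
\[
\lambda_n=\rho_n/|\Sigma|,\qquad v_n(t,\theta)=u_n(\lambda_nt,\lambda_n\theta),\qquad L_n=|\Sigma|/\rho_n^2 .
\]
The variable $t$ runs over an interval of length $L_n$ in type I, and over a circle of length $L_n$ otherwise. In the second case we lift $v_n$ to $\R\times\Sigma$. The functions $c_n$, $h_n$, $P_n$ are then $L_n$-periodic, even if the torus is glued with a twist. Rescaling preserves the energy and the $L^1$ norms of $\phi$ and $\tau$, and $\|\tau(v_n)\|_{L^2}=\lambda_n\|\tau_n\|_{L^2}\to0$.

\begin{lem}\label{lem:dec}
After passing to a subsequence, the range of $t$ splits into a fixed finite number of intervals, called bubble regions and necks, with the following properties.
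\begin{itemize}
\item[(i)] The bubble regions have length $o(L_n)$. The energy of $v_n$ over them tends to $\sum_{i=1}^mE(w_i)$ for finitely many bubbles $w_i$. The image over each region converges to a point or to a connected union of images of these bubbles.
\item[(ii)] The necks $J_n^1,\dots,J_n^k$ have lengths tending to infinity, and $h_n\to0$ uniformly on them.
\end{itemize}
\end{lem}

\begin{proof}
We select sequences of centers, beginning with the two endpoints in type I and with none otherwise. Suppose that, along a subsequence, there are points $t_n$ whose distance from the centers already chosen tends to infinity and for which $E(v_n;[t_n-1,t_n+1]\times\Sigma)$ stays bounded away from zero. Then we pass to that subsequence and add $t_n$ as a center. We apply (C) to the translates of $v_n$ at every center. Each added center yields at least one bubble, so by (B) the selection stops after at most $\Lambda/\eps_0$ steps.

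The bubble regions are the $R_n$-neighborhoods of the centers, and the necks are the closed intervals between them. If there is no center, the only neck is $[0,L_n]$. When $R_n\to\infty$ slowly enough, (C) gives (i), and the necks have diverging lengths. Because the selection has stopped, $E(v_n;[t-1,t+1]\times\Sigma)\to0$ uniformly for $t$ in the necks. Now (A) and the trace theorem give (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:torus} and \ref{thm:free}}]
We pass to further subsequences as needed, so that all limits exist. Put $\beta_n=P_n(0)=2\pi\alpha_n/|\Sigma|$ and $\nu_n=(|\beta_n|/|\Sigma|)^{1/2}$. Then
\begin{equation}\label{eq:dict}
\frac12\beta_nL_n=\frac{\pi\alpha_n}{\rho_n^2},\qquad\nu_nL_n=\frac{\sqrt{2\pi|\alpha_n|}}{\rho_n^2},\qquad\sum_j|J_n^j|=(1-o(1))L_n .
\end{equation}
By Lemma \ref{lem:poh}, for all $t$,
\[
|P_n-\beta_n|\le\eps_n:=2\lambda_n\|\tau_n\cdot\partial_su_n\|_{L^1}.
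\]
Lemma \ref{lem:dec} and Theorem \ref{thm:energy} show that $v_n-c_n\to0$ uniformly over the necks, and that
\begin{equation}\label{eq:total}
E(u_n)=\sum_iE(w_i)+\frac12\sum_j\int_{J_n^j}P_n\,dt+o(1).
\end{equation}

(1) The hypothesis says that $\eps_nL_n\to0$. So the middle term of \eqref{eq:total} equals $\frac12(1-o(1))\beta_nL_n+o(1)$. This term is bounded, hence so is $\beta_nL_n$, and \eqref{eq:dict} gives the identity.

(2) The middle term of \eqref{eq:total} is at most $\|\phi(u_n)\|_{L^1}$ in absolute value.

(3) Now $\eps_nL_n^2\to0$, so Theorem \ref{thm:neck}(1) applies to each neck. It shows that the length of $c_n|_{J_n^j}$ tends to $\ell_j:=\lim\nu_n|J_n^j|\in[0,\infty]$. Sum over $j$ and use \eqref{eq:dict}.

(4) Let $W_n$ be a subinterval of a neck, of length $l_n\ge1$, with $\nu_nl_n$ bounded. Under the first condition in \eqref{eq:sharp}, $l_n\|\tau(v_n)\|_{L^1}\le L_n\|\tau_n\|_{L^1}\to0$. Under the second, the Cauchy--Schwarz inequality gives
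\[
l_n\|\tau(v_n)\|_{L^1(W_n\times\Sigma)}\le Cl_n^{3/2}\rho_n\|\tau_n\|_{L^2}=o\big((\nu_nl_n)^{3/2}\big)\to0 .
\]
So Theorem \ref{thm:neck}(2) applies to $W_n$. If $\ell_j<\infty$, take $W_n=J_n^j$. If $\ell_j=\infty$, take the segments of length $S/\nu_n$ at either end of $J_n^j$, for $S=1,2,\dots$, and pass to a diagonal subsequence.
\end{proof}

If $t$ is periodic, there are no bubbles and $\ell_1<\infty$, then the limit in (4) is a closed geodesic or a point. To see this, apply Theorem \ref{thm:neck} to two periods $[0,2L_n]$.

\section{A counterexample and the sharpness of the hypothesis}\label{sec:example}

The construction is the one used in \cite[Proposition 1.14]{HRT} and \cite{R}. Let $\gamma:\R\to N$ be a smooth curve with period one and constant speed $\ell>0$, and put
\[
u_n(s,\vartheta)=\gamma(\rho_ns).
\]
Then
\[
E(u_n)=\frac{\ell^2\rho_n^2}2,\qquad\alpha_n=\frac{\ell^2\rho_n^4}{2\pi},\qquad\tau_n=\rho_n^2\,(\nabla_{\gamma'}\gamma')(\rho_ns),\qquad\tau_n\cdot\partial_su_n=0 .
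\]
There are no bubbles, and \eqref{eq:LLZ} holds because $\|\tau_n\|_{L^2}=O(\rho_n^2)$. Yet the image of every $u_n$ is the curve $\gamma$. Take $N=S^2\subset\R^3$ and the circle of latitude
\[
\gamma(x)=\tfrac1{\sqrt2}(\cos2\pi x,\ \sin2\pi x,\ 1),
\]
which contains no geodesic arc. This contradicts the geodesic assertion in \cite[Theorem 1.2(3)]{LLZ}.

The same maps serve for \cite[Theorem 1.7]{LLZ}. In type I, let $K$ be the great circle $S^2\cap\{y_2=0\}$, which $\gamma$ meets orthogonally at $x=\pm\frac12$. In type II, let $K=S^2$ be the equator of $N=S^3$. In all three cases
\[
\|\tau_n\|_{L^1}=O(\rho_n^2)\qquad\text{and}\qquad\rho_n\|\tau_n\|_{L^2}=O(|\alpha_n|^{3/4}),
\]
so both conditions in \eqref{eq:sharp} are sharp.

The error in \cite{LLZ} lies in the estimate of the term $\mathbf V$ in the proof of Theorem 3.1 there. The arc length element is comparable to $|\alpha_n|^{1/2}dt$, so the change of variables gives the bound $C|\alpha_n|^{-3/4}\|\tau(v_n)\|_{L^2}$ in place of the stated $C|\alpha_n|^{-1/2}\|\tau(v_n)\|_{L^2}$.

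Finally, let $\gamma$ be a closed geodesic, so that the maps $u_n$ are harmonic. The length of the neck is $\ell=\sqrt{2\pi\alpha_n}/\rho_n^2$. The harmonic maps $\gamma(m_n\rho_ns)$, with integers $m_n\sim1/\rho_n$, have no bubbles and satisfy $E=\pi\alpha_n/\rho_n^2\to\ell^2/2$. This confirms the constants in Remark \ref{rem:const}.

\end{document}
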